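\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{axiomCBM}{Non-negativity of Cluster BM}

\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}

\title{Frame-Dependent Random Utility with Limited Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheung and Masatlioglu (2025) characterize the frame-dependent random utility model (FRUM) by Block--Marschak inequalities, assuming that choices are observed for every set of framed products. We replace this assumption by the weakest one under which a characterization of this kind exists. It consists of two conditions on the observed frames, which we call coherence. On a coherent domain, FRUM is characterized by explicit inequalities, each involving one product in one framing status. On every other domain, no conditions of that form suffice. In a large enough market, neither do conditions involving any bounded number of products. We also determine exactly when the interim polynomials that Cheung and Masatlioglu propose for limited data form a complete test.
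\end{abstract}

\section{Introduction}

Sellers frame products by displaying, recommending, or labeling them, and they change the framed set from time to time. The resulting market shares allow an analyst to ask whether consumers maximize a utility that framing can raise. \citet{CM} formulate this hypothesis as the frame-dependent random utility model (FRUM). Their main result, Theorem 2, states that FRUM is equivalent to the non-negativity of two families of Block--Marschak (BM) polynomials, one for framed and one for non-framed products. Each polynomial uses the shares of a single product, so the hypothesis can be tested one product at a time.

That theorem requires data on all $2^n$ frames of $n$ products, whereas a seller tries only a few. For limited data, Cheung and Masatlioglu offer ``interim'' polynomials as necessary conditions. This leaves open when these conditions, or any others that treat products separately, are sufficient.

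An example shows the difficulty. With nothing framed, products $x$ and $y$ split the market equally. When $a$ and $z$ are framed, the shares of $x$, $z$, and $a$ are 45\%, 30\%, and 25\%. When $b$ and $z$ are framed, the same three shares go to $y$, $z$, and $b$. The record of each product, taken alone, agrees with FRUM. However, 45\% of consumers like $x$ best among the non-framed products and prefer it to the framed $z$, and another 45\% feel the same about $y$. At most 10\% can then ever choose $z$, so the data have no FRUM representation. As we will see, observing the single additional frame $\{z\}$ makes product-by-product testing complete again.

We settle the question for every collection of observed frames. Section~\ref{sec:coherent} introduces a property of the collection, \emph{coherence}, and a family of polynomials computed from the observed shares. Theorem~\ref{thm:main} shows that these polynomials characterize FRUM on every coherent domain. Coherent domains include the full domain, all domains closed under unions, and many domains with no largest frame. The theorem also shows that coherence cannot be weakened. On every other domain, some data violate FRUM while passing every valid test that uses one product in one framing status. As a consequence, we find all domains on which the interim polynomials suffice. Section~\ref{sec:incoherent} shows that on an incoherent domain with enough never-framed products, examining any fixed number of products jointly does not help.

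The use of BM polynomials goes back to \citet{BM} and \citet{Falmagne}, and their network interpretation to \citet{Fiorini}. For classical random utility, \citet{McFadden} treats collections of menus closed under supersets, and \citet{KSS} add unobservable alternatives to such collections. Arbitrary collections are covered by the axiom of \citet{MR}, which ranges over all finite sequences of observations, and by the linear programs of \citet{Turansick} and \citet{CSZ}. These programs accommodate monotonicity restrictions, and hence FRUM, but use exponentially many auxiliary variables. Our test has no auxiliary variables and is polynomial in the size of the data. \citet{CSZ} also use a co-occurrence graph to simplify computation. The closest antecedent of our classification is the theorem of \citet{Vorobev} on when consistent marginal distributions extend to a joint distribution. We borrow from it the idea of gluing along a tree. In our setting the overlap of two datasets generally does not identify the distribution to be glued, and a tree structure is not enough.

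\section{Framework}

Let $X$ be a set of $n\geq 2$ alternatives. A \emph{domain} is a non-empty collection $\D\subseteq 2^X$, and we reserve the word \emph{frame} for members of $\D$. A \emph{choice rule} is a map $\rho:X\times\D\to[0,1]$ with $\sum_{x\in X}\rho(x,F)=1$ for every frame $F$. All alternatives are always available.

In the model of \citet{CM}, a consumer values $x$ at $u(x)+v(x)$ if it is framed and at $u(x)$ otherwise, where $v\geq0$. We use the equivalent ordinal formulation in their appendix. Each alternative has a non-framed \emph{version} $x$ and a framed version $x^*$. We write $A^*=\{x^*:x\in A\}$, and $x_F$ for the version of $x$ present under $F$. A \emph{ranking} is a linear order $\succ$ on $X\cup X^*$ with $x^*\succ x$ for all $x$. The best element of $F^*\cup X$ \emph{wins} at $F$, and $c_\succ(F)$ is the corresponding alternative. The best element of $X$ is the \emph{default}.

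\begin{defn}
A choice rule $\rho$ has a \emph{FRUM representation}, or is a \emph{FRUM rule}, if there is a distribution $\mu$ over rankings with $\rho(x,F)=\mu(\{\succ\,:c_\succ(F)=x\})$ for all $x\in X$ and $F\in\D$.
\end{defn}

The \emph{interim polynomials} are the sums
\[
\sum_{G:\,F\subseteq G\subseteq F'}(-1)^{|G\setminus F|}\rho(x,G),
\]
where $F\subseteq F'$, $x\notin F'\setminus F$, and every set in the sum is a frame. The BM polynomial $q(x,F)$ is the case $x\in F$ and $F'=X$. The auxiliary polynomial $y(x,F)$ is the case $x\notin F$ and $F'=X\setminus\{x\}$. Theorem 2 of \citet{CM} says that for $\D=2^X$, FRUM is equivalent to $q\geq0$ and $y\geq0$.

Each of these polynomials involves a single version. The next definition describes the data that pass every valid single-version test, linear or not.

\begin{defn}
A choice rule $\rho$ is \emph{separately rational} if, for every $x\in X$ and $\sigma\in\{x,x^*\}$, some FRUM rule agrees with $\rho$ on all entries $(x,F)$ with $x_F=\sigma$.
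\end{defn}

\section{Random Utility on Coherent Domains}\label{sec:coherent}

\subsection{The Co-Framing Graph}

The vertices of the \emph{co-framing graph} $\Gamma$ are the alternatives that belong to some frame. Two of them are adjacent if some frame contains both. A \emph{clique} is a set of pairwise adjacent vertices. For distinct non-adjacent vertices $a$ and $b$, an \emph{$a$--$b$ separator} is a set of other vertices that meets every path from $a$ to $b$. It is \emph{minimal} if no proper subset is an $a$--$b$ separator. Cliques and separators may be empty.

\begin{defn}
A domain $\D$ is \emph{coherent} if all $F,G\in\D$ satisfy the following.
\begin{itemize}
\item[(C1)] If $F\cup G$ is a clique, then $F\cup G\in\D$.
\item[(C2)] If $a\in F$, $b\in G$, and $S$ is a minimal $a$--$b$ separator, then
\[
(F\cup G)\cap S\in\D\qquad\text{and}\qquad |S\setminus(F\cup G)|\leq1.
\]
\end{itemize}
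\end{defn}

Every domain closed under unions is coherent, because its graph is complete. This covers chains, domains closed under supersets, and experiments that run all combinations of several possibly overlapping campaigns. A baseline frame together with any collection of one-product changes to it is also coherent. A domain closed under subsets is coherent exactly when every clique is a frame and every minimal separator has at most one element. In particular, the domain of all sets of size at most $k$ is coherent if and only if $k\leq1$ or $k\geq n$. The domain in the Introduction violates (C2), and adding $\{z\}$ makes it coherent.

\subsection{Cluster Polynomials}

Fix a frame $E$. Two maximal frames containing $E$ are \emph{linked} if they share at least two alternatives outside $E$. A \emph{cluster} at $E$ is a connected component of the maximal frames containing $E$ under this relation. For a cluster $\K$, let
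\[
\D(E,\K)=\{G\in\D: E\subseteq G\subseteq H\text{ for some }H\in\K\}.
\]
Let $m$ be the M\"obius function of $(\D,\subseteq)$ \citep{Rota}. That is, $m(E,E)=1$, and $\sum_{G\in\D:\,E\subseteq G\subseteq M}m(E,G)=0$ for every frame $M\supsetneq E$. The \emph{cluster polynomials} are
\[
\beta_\rho(x,E,\K)=\sum_{G\in\D(E,\K):\ x\notin G\setminus E}m(E,G)\,\rho(x,G).
\]
The polynomial $\beta_\rho(x,E,\K)$ involves only the version $x_E$. If $\D=2^X$, it equals $q(x,E)$ for $x\in E$ and $y(x,E)$ for $x\notin E$.

To illustrate, suppose four products stand on a shelf, and the seller highlights none of them or a run of two or three neighbors. The domain $\{\emptyset,12,23,34,123,234\}$ is coherent. Let $x$ be a product that is never framed. At $E=23$ there are two clusters, with polynomials $\rho(x,23)-\rho(x,123)$ and $\rho(x,23)-\rho(x,234)$. At $E=\emptyset$ there is one cluster, with polynomial
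\[
\rho(x,\emptyset)-\rho(x,12)-\rho(x,23)-\rho(x,34)+\rho(x,123)+\rho(x,234).
\]

Each cluster polynomial reveals the size of a group of consumers. This extends the identification result of \citet[Proposition 2]{CM}.

\begin{prop}[Identification]\label{prop:id}
Let $\D$ be coherent and let $\mu$ represent $\rho$. Then $\beta_\rho(x,E,\K)$ is the $\mu$-probability that $x_E$ wins at $E$ and at no other member of $\D(E,\K)$.
\end{prop}

\subsection{Behavioral Characterization}

Proposition~\ref{prop:id} leads to the following postulate.

\begin{axiomCBM}
For every $x\in X$, $E\in\D$, and cluster $\K$ at $E$, we have $\beta_\rho(x,E,\K)\geq0$.
\end{axiomCBM}

\begin{thm}[Characterization]\label{thm:main}
Let $\D$ be any domain.
\begin{itemize}
\item[(i)] If $\D$ is coherent, a choice rule has a FRUM representation if and only if it satisfies Non-negativity of Cluster BM.
\item[(ii)] If $\D$ is not coherent, some separately rational choice rule has no FRUM representation.
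\end{itemize}
Hence FRUM is characterized on $\D$ by single-version conditions if and only if $\D$ is coherent.
\end{thm}

Theorem 2 of \citet{CM} is the case $\D=2^X$ of part (i), and we do not use it in the proof. A coherent domain has at most $n$ maximal frames (Lemma~\ref{lem:structure}), so the test consists of at most $n^2|\D|$ inequalities.

The proof of (i) builds a representation in two kinds of steps. One glues two smaller domains whose overlap is small enough to identify the relevant part of each ranking. The other adds a smallest frame, by reassigning the consumers whose choice there is not yet determined. The cluster polynomials give the proportions for this reassignment.

Theorem~\ref{thm:main} also tells us when the interim polynomials are enough. Call $\D$ \emph{gradual} if for all frames $F\subsetneq G$ there is $z\in G\setminus F$ with $F\cup\{z\}\in\D$.

\begin{prop}[Interim Polynomials]\label{prop:interim}
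Let $\D\neq\{\emptyset,X\}$. Non-negativity of the interim polynomials characterizes FRUM on $\D$ if and only if $\D$ is coherent and gradual.
\end{prop}

On the excluded domain $\{\emptyset,X\}$, every choice rule is a FRUM rule.

\section{Incoherent Domains}\label{sec:incoherent}

The example in the Introduction was refuted by comparing three products. One might hope that comparisons among a few products handle some incoherent domains. The next result rules this out. Note that adding never-framed alternatives to $X$ does not affect coherence.

\begin{thm}[No Bounded Test]\label{thm:bounded}
Suppose $\D\subseteq2^X$ is not coherent. There is an integer $s$ such that the following holds for every $k\geq1$. After $s(k+1)+1$ never-framed alternatives are added, there is a choice rule $\rho$ with no FRUM representation such that, for every set $Y$ of $k$ new alternatives, $\rho$ agrees with some FRUM rule on $(X\cup Y)\times\D$.
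\end{thm}

Thus every domain falls into one of two cases. Either one product at a time suffices in markets of every size, or no fixed number of products does.

On an arbitrary domain, one can test whether $\rho$ extends to $2^X$ with $q,y\geq0$. This takes $n2^n$ inequalities in auxiliary variables. Known bounds for the correlation polytope \citep{FMPTW,KW} imply that exponential size is unavoidable, even when the data consist of only $O(n^2)$ frames.

\begin{prop}[Small Frames]\label{prop:size}
Suppose $\D$ contains all sets of size at most two. Every system of linear equations and weak inequalities whose solution set projects onto the set of FRUM rules has at least $(3/2)^{n-1}$ inequalities.
\end{prop}

\section{Final Remarks}

We have identified the data requirement behind the BM characterization of frame-dependent random utility. Coherence depends only on which frames are observed, so a seller can secure it when designing an experiment.

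\textsc{Future Directions:} We do not list the cross-product inequalities needed on each incoherent domain. By Proposition~\ref{prop:size}, no short linear description exists in general, although particular domains may have one. We have also kept the assumption $v\geq0$. Our results do not cover populations in which a frame attracts some consumers and repels others.

\section{Appendix}

We use two immediate properties of rankings. The first is the IIFA axiom of \citet{CM}.
\begin{itemize}
\item[(P1)] If $F\subseteq G$ and $x\notin G\setminus F$, then $c_\succ(G)=x$ implies $c_\succ(F)=x$. If also $\rho(x,F)=\rho(x,G)$, these two events coincide almost surely in any representation of $\rho$.
\item[(P2)] A winning version is the default if it is non-framed, and it beats the default if it is framed.
\end{itemize}

A \emph{list} $\pi$ is a possibly empty sequence of distinct alternatives, and $\bar\pi$ is the set of alternatives not on it. Let $c_{\pi,x}(F)$ be the first entry of $\pi$ in $F$, or $x$ if there is none. Every $c_\succ$ has this form: take $x$ to be the default, and list in order the alternatives whose framed versions beat it. Conversely, $c_{\pi,x}$ is induced by any ranking that begins with the framed versions of the entries of $\pi$, then $x^*$ if it has not appeared, and then $x$. For $B\subseteq X$, we write $\D_B=\{F\in\D:F\subseteq B\}$.

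A graph is \emph{chordal} if it has no chordless cycle of length at least four. We need three standard facts; see \citet{BP}.
\begin{itemize}
\item[(G1)] $S$ is a minimal $a$--$b$ separator if and only if $a$ and $b$ lie in different components of $\Gamma-S$ and every element of $S$ has a neighbor in each of these two components.
\item[(G2)] A graph is chordal if and only if all its minimal separators are cliques \citep{Dirac}.
\item[(G3)] A chordal graph on at most $n$ vertices has at most $n$ maximal cliques. They are the nodes of a \emph{clique tree}, in which the nodes containing any given vertex form a subtree.
\end{itemize}
For a disconnected graph, the trees of the components are joined arbitrarily. The \emph{label} of a tree edge $HH'$ is $H\cap H'$. From (G3) we obtain a fourth fact.
\begin{itemize}
\item[(G4)] Let $H,H'$ be nodes with $a\in H$ and $b\in H'$. Any label on the path from $H$ to $H'$ that contains neither $a$ nor $b$ is an $a$--$b$ separator. Every minimal $a$--$b$ separator is a label on this path.
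\end{itemize}
The first statement holds because a vertex outside a label occurs on only one side of that edge. For the second, a separator $S$ must contain some label on the path. Otherwise, picking a vertex outside $S$ from each label gives a walk from $a$ to $b$ that avoids $S$. If $S$ is minimal, it equals this label by the first statement. Applying (G4) to adjacent nodes shows that every label is a minimal separator.

\subsection*{Proof of Proposition~\ref{prop:id}}

\begin{lem}\label{lem:structure}
If $\D$ is coherent, then $\Gamma$ is chordal, every minimal separator is a frame, and the maximal frames are the maximal cliques.
\end{lem}

\begin{proof}
Let $S$ be a minimal separator, with components $P$ and $Q$ as in (G1). If $S=\emptyset$, then $S\in\D$ by (C2). Otherwise take $z,w\in S$, not necessarily distinct. By (G1), some frame $F\ni z$ meets $P$ and some frame $G\ni w$ meets $Q$. By (G1) and (C2), $(F\cup G)\cap S$ is a frame, and it contains $z$ and $w$. So $S$ is a clique and a union of frames, and it is a frame by (C1). By (G2), $\Gamma$ is chordal.

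Let $H$ be a maximal clique and $z\in H$. If $z$ lies in another maximal clique, it lies in the label of an edge at $H$, which is a frame. If not, every frame containing $z$ lies in $H$. So $H$ is a union of frames, and it is a frame by (C1). Since every frame is a clique, the last assertion follows.
\end{proof}

For a coherent domain, we fix a clique tree from now on.

\begin{lem}\label{lem:path}
Let $\D$ be coherent, and let frames $F$ and $G$ lie in nodes $H$ and $H'$. Let $S$ be a label on the path from $H$ to $H'$ with $F\not\subseteq S$ and $G\not\subseteq S$. Then this path has a label $S'\subseteq S$ such that $(F\cup G)\cap S'$ is a frame and omits at most one element of $S'$.
\end{lem}

\begin{proof}
Take $a\in F\setminus S$ and $b\in G\setminus S$. By (G4), $S$ contains a minimal $a$--$b$ separator $S'$, which is a label on the path. Apply (C2).
\end{proof}

The next lemma uses an Euler characteristic count of the kind familiar from improved inclusion--exclusion identities \citep{NW}.

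\begin{lem}\label{lem:count}
Let $\D$ be coherent, $\K$ a cluster at $E$, and $B\subseteq X$. Then
\[
\sum_{G\in\D(E,\K):\,G\subseteq B}m(E,G)=
\begin{cases}1&\text{if }\D(E,\K)\cap\D_B=\{E\},\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
We may assume $E\subseteq B$. If two nodes are linked, every label on the path between them contains their intersection. Hence $\K$ is a subtree, and each of its labels contains $E$ and at least two more alternatives.

Let $C$ be a node of $\K$ or the label of an edge of $\K$. Call that node or edge \emph{active} if some frame $G$ satisfies $E\subsetneq G\subseteq C\cap B$. By (C1), the frames between $E$ and $C\cap B$ have a largest member. So the sum of $m(E,\cdot)$ over these frames is $0$ in the active case and $1$ otherwise.

For each $G\in\D(E,\K)$, the nodes of $\K$ containing $G$ form a non-empty subtree, which has one more node than it has edges. The sum in the lemma is therefore the number of inactive nodes minus the number of inactive edges. This equals
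\[
1-(\#\text{active nodes}-\#\text{active edges}).
\]
Both ends of an active edge are active. It remains to show that every edge between two active nodes is active, for then the active part is either empty or a tree.

Let $F$ and $G$ witness that two nodes are active, and let $S$ be a label between them. If $S$ contains $F$ or $G$, its edge is active. Otherwise Lemma~\ref{lem:path} gives a frame $(F\cup G)\cap S'\subseteq S\cap B$. This frame strictly contains $E$, because $E\subseteq S'$ and $|S'\setminus E|\geq2$.
\end{proof}

To prove the proposition, it suffices by linearity to consider a single ranking. For a frame $G\supseteq E$, the version $x_E$ wins at $G$ exactly when $x\notin G\setminus E$ and $c_\succ(G)=x$. If the default beats $x_E$, this never happens and both sides are zero. Otherwise,
\begin{equation}\label{eq:win}
x_E\text{ wins at }G\iff G\subseteq B,\qquad\text{where }B=\{z\in X:x_E\succeq z^*\}.
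\end{equation}
The proposition now follows from Lemma~\ref{lem:count}.\qed

\subsection*{Proof of Theorem~\ref{thm:main}(i)}

Necessity follows from Proposition~\ref{prop:id}. For sufficiency, we first show how to glue representations.

\begin{lem}\label{lem:glue}
Suppose $\D=\D_{A_1}\cup\D_{A_2}$ and $S=A_1\cap A_2\in\D$. Suppose that for all $F\in\D_{A_1}$ and $G\in\D_{A_2}$, the set $(F\cup G)\cap S$ is a frame and omits at most one element of $S$. If $\rho$ has a FRUM representation on each $\D_{A_i}$, it has one on $\D$.
\end{lem}

\begin{proof}
For a ranking, let $\sigma_1\succ\sigma_2$ be the two best elements of $S^*\cup X$. Its \emph{head} is $(\sigma_1,\sigma_2)$ if $\sigma_1=z^*$ for some $z$ with $S\setminus\{z\}\in\D$, and $(\sigma_1)$ otherwise. The distribution of $\sigma_1$ is given by $\rho(\cdot,S)$. If $S\setminus\{z\}$ is a frame, a version $\sigma\neq z^*$ wins there if and only if either it wins at $S$ or the head is $(z^*,\sigma)$. So the data on $\D_S$ determine the distribution of heads.

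We can therefore couple the two representations so that the paired rankings $\succ_1$ and $\succ_2$ always have the same head. It suffices to find, for each such pair, one function $c_{\pi,x}$ that agrees with $c_{\succ_i}$ on $\D_{A_i}$ for both $i$.

Let $d_i$ be the default of $\succ_i$. Let $\pi_i$ list, in order, the members of $A_i$ whose framed versions beat $d_i$. Then $c_{\succ_i}=c_{\pi_i,d_i}$ on $\D_{A_i}$. Let $\pi_i'$ be the initial part of $\pi_i$ whose framed versions are weakly above the last entry of the head. The entries of $\pi_i'$ in $S$ correspond exactly to the framed entries of the head, in the same order. Hence $\pi_1'$ and $\pi_2'$ can be interleaved into a list $\pi'$ whose entries in $A_i$ form $\pi_i'$.

If the head ends in a non-framed version, then $d_1=d_2$ and $\pi_i'=\pi_i$. In this case $c_{\pi',d_1}$ works.

Otherwise the entries of the head form a set $Z^*$ with $Z\subseteq S$. Suppose that some $F\in\D_{A_1}$ and some $G\in\D_{A_2}$ both avoid $Z$. The hypothesis then gives $Z=\{z\}$ and $S\setminus\{z\}\in\D$, contrary to the definition of the head. So, after exchanging the indices if necessary, every member of $\D_{A_2}$ meets $Z$. Append the remaining entries of $\pi_1$ to $\pi'$, and call the result $\pi$. Its entries in $A_1$ form $\pi_1$, so $c_{\pi,d_1}=c_{\succ_1}$ on $\D_{A_1}$. For $G\in\D_{A_2}$, the first entry of $\pi$ in $G$ is the first entry of $\pi_2'$ in $G$. So $c_{\pi,d_1}=c_{\succ_2}$ on $\D_{A_2}$.
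\end{proof}

Let $\D$ be coherent and let all cluster polynomials of $\rho$ be non-negative. We argue by induction on $|\D|$. If $|\D|=1$, then $\rho$ is a mixture of constant choice functions. Otherwise let $E$ be a frame of minimum size.

\medskip\noindent\emph{Case 1: some label has at most $|E|+1$ elements.}
Delete an edge whose label $S$ has minimum size. Let $A_1$ and $A_2$ be the unions of the nodes on the two sides. Then $A_1\cap A_2=S\in\D$ and $\D=\D_{A_1}\cup\D_{A_2}$. The maximal frames of $\D_{A_i}$ are the nodes on side $i$, and its graph is the subgraph of $\Gamma$ induced by $A_i$.

A path that leaves $A_i$ and returns can be shortened through the clique $S$. So minimal separators of the subgraph are minimal separators of $\Gamma$ for the same pair of vertices, and $\D_{A_i}$ is coherent. Nodes on opposite sides share at most $|E|+1$ alternatives, so they are not linked at any frame. Every cluster polynomial of $\D_{A_i}$ is thus a cluster polynomial of $\D$. By induction, $\rho$ has a representation on each $\D_{A_i}$.

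We check the remaining hypothesis of Lemma~\ref{lem:glue} for $F\in\D_{A_1}$ and $G\in\D_{A_2}$. If $F\subseteq S$, then $|F|\geq|E|\geq|S|-1$, so $(F\cup G)\cap S$ is $F$ or $S$, as required. The case $G\subseteq S$ is symmetric. Otherwise Lemma~\ref{lem:path} applies, and $S'=S$ by the choice of $S$. Lemma~\ref{lem:glue} completes this case.

\medskip\noindent\emph{Case 2: every label has at least $|E|+2$ elements.}
This includes a tree with no edges. We first show that
\begin{equation}\label{eq:free}
\text{for every frame }G\neq E\text{ there is a frame }E'\text{ with }E\subsetneq E'\subseteq E\cup G.
\end{equation}
Choose nodes $H\supseteq E$ and $H'\supseteq G$ as close together as possible. If $H=H'$, take $E'=E\cup G$, using (C1). Otherwise the first label on the path from $H$ to $H'$ contains neither $E$ nor $G$. Lemma~\ref{lem:path} gives a frame $R\subseteq(E\cup G)\cap H$ with $|R|\geq|E|+1$, and we take $E'=E\cup R$.

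In particular, $E$ is not maximal. So $\D'=\D\setminus\{E\}$ has the same graph and the same maximal frames as $\D$. It satisfies (C1) because $E$ is minimal. It satisfies (C2) because, by (G4), every frame required in (C2) has more than $|E|$ elements. Its cluster polynomials are among those of $\D$. By induction, some $\mu$ represents $\rho$ on $\D'$. Let $\rho'$ be the rule that $\mu$ induces on all of $\D$.

In the present case there is a single cluster $\K$ at $E$, and $\D(E,\K)$ consists of all frames containing $E$. Call a ranking \emph{free} if the version that wins at $E$ wins at no frame strictly containing $E$. By Proposition~\ref{prop:id}, $\beta_{\rho'}(x,E,\K)=\mu(\text{free},\,c_\succ(E)=x)$. Since $\rho$ and $\rho'$ can differ only at $E$,
\[
\beta_\rho(x,E,\K)-\beta_{\rho'}(x,E,\K)=\rho(x,E)-\rho'(x,E).
\]
Hence
\begin{equation}\label{eq:reassign}
\rho(x,E)=\mu(\text{not free},\,c_\succ(E)=x)+\beta_\rho(x,E,\K).
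\end{equation}
Summing over $x$ shows that the non-negative numbers $\beta_\rho(x,E,\K)$ add up to $\mu(\text{free})$. If this is zero, $\mu$ already represents $\rho$.

Otherwise, consider a free ranking. Let $\pi$ list, in order, the alternatives whose framed versions beat the winner at $E$. This list avoids $E$ and meets every frame strictly containing $E$. By \eqref{eq:free}, it meets every member of $\D'$. So for any $x$, the function $c_{\pi,x}$ agrees with $c_\succ$ on $\D'$ and chooses $x$ at $E$. Replace each free ranking by one inducing $c_{\pi,x}$, where $x$ is drawn with probability $\beta_\rho(x,E,\K)/\mu(\text{free})$. By \eqref{eq:reassign}, the new distribution represents $\rho$ on $\D$.\qed

\subsection*{Proof of Theorem~\ref{thm:main}(ii)}

All our counterexamples have the same form. Take lists $\pi_1,\dots,\pi_r$ with $r\geq1$, and pairs $(B_1,x_1),\dots,(B_s,x_s)$ with $B_i\subseteq X$ and $x_i\in X\setminus B_i$. Suppose that no alternative occurs more than $r$ times among the $x_i$, and that
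\begin{equation}\label{eq:splice}
\#\{i:F\subseteq\bar\pi_i\}=\#\{i:F\subseteq B_i\}\qquad\text{for all }F\in\D.
\end{equation}
The associated \emph{splice} is
\[
\rho(x,F)=\frac1r\cdot
\begin{cases}
\#\{i:x\text{ is the first entry of }\pi_i\text{ in }F\}&\text{if }x\in F,\\
\#\{i:x_i=x\text{ and }F\subseteq B_i\}&\text{if }x\notin F.
\end{cases}
\]
By \eqref{eq:splice}, it is a choice rule.

Every splice is separately rational. To see this, fix $x$ and some $w\neq x$, and let $\tau_i$ list $X\setminus B_i$ in any order. The entries for the version $x^*$ are matched by the uniform mixture of the functions $c_{\pi_i,w}$. The entries for the version $x$ are matched by putting weight $1/r$ on $c_{\tau_i,x}$ for each $i$ with $x_i=x$, and the remaining weight on the constant choice $w$.

Call a domain \emph{safe} if every splice on it is a FRUM rule. It suffices to prove that a safe domain $\D$ is coherent.

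Every non-empty $\D_B$ is then safe as well. Indeed, given a splice on $\D_B$, put the elements of $X\setminus B$ at the front of every list, deleting repetitions, and replace each $B_i$ by $B_i\cap B$. The result is a splice on $\D$ that extends the given one.

\begin{claim}\label{cl:chordal}
$\Gamma$ is chordal, and every clique lies in a frame.
\end{claim}

\begin{proof}
Suppose not. In each of the two cases we choose a set $W=\{w_1,\dots,w_p\}$, with indices modulo $p$, frames $F_j\ni w_j$, and a splice.

If $\Gamma$ is not chordal, let $W$ be a chordless cycle with $p\geq4$, and let $F_j$ contain $w_{j-1}$ and $w_j$. The lists are the empty list and $(w_j,w_{j+1})$ for all $j$. The pairs are $(X\setminus W,w_1)$ and $(X\setminus\{w_j\},w_j)$ for all $j$. A frame meets $W$ in the empty set, a vertex, or an edge. Both sides of \eqref{eq:splice} then equal $p+1$, $p-1$, or $p-2$, respectively.

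Otherwise let $W$ be a minimal clique that lies in no frame. Then $p\geq3$, and there are frames $F_j$ with $F_j\cap W=W\setminus\{w_{j+1}\}$. Take one list for each subset of $W$ of even size, ordered so that it does not begin with $w_{j+1},w_j$ for any $j$. This is possible because $p\geq3$. Take one pair $(X\setminus T,x_T)$, with $x_T\in T$, for each $T\subseteq W$ of odd size. For every frame $F$, the non-empty set $W\setminus F$ has equally many even and odd subsets. This gives \eqref{eq:splice}.

In both cases, $w_j$ is the first entry of a list in $F_j$ exactly when the list begins with $w_j$. Since one list is empty, $\sum_j\rho(w_j,F_j)=1-1/r$. On the other hand, a ranking in the support of a representation chooses only members of $W$. If $w_j^*$ is its best element of $W^*$, it must choose $w_j$ at $F_j$. So the sum is at least $1$, a contradiction.
\end{proof}

\begin{claim}\label{cl:meet}
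Let $F\subseteq A_1$ and $G\subseteq A_2$ be frames, and suppose every frame inside $F\cup G$ lies in $A_1$ or in $A_2$. Then $(F\cup G)\cap A_1\cap A_2$ contains a frame.
\end{claim}

\begin{proof}
If not, there are $a\in F\setminus A_2$ and $b\in G\setminus A_1$, and $a\neq b$. The empty list and the pairs $(A_1,b)$ and $(A_2,a)$ define a splice on $\D_{F\cup G}$. It has $\rho(b,F)=\rho(a,G)=1$. By (P2), the default would be both $a$ and $b$.
\end{proof}

\begin{claim}\label{cl:C1}
Condition (C1) holds.
\end{claim}

\begin{proof}
If not, let $B$ be minimal among the cliques that are unions of one or more frames but are not frames. Then $\D_B$ has at least two maximal members, and any two of them have union $B$. So each element of $B$ is missing from at most one of them. If there were three or more, any two elements of $B$ would lie in a common one. Claim~\ref{cl:chordal}, applied to $\D_B$, would then give $B\in\D$. Hence there are exactly two, $H_1$ and $H_2$.

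By Claim~\ref{cl:meet}, there is a frame $E\subseteq H_1\cap H_2$. By Claim~\ref{cl:chordal}, there is a frame $T\supsetneq B$. Choose $a\in H_1\setminus H_2$, $b\in H_2\setminus H_1$, and $x\in T\setminus B$. Let $\pi_1$ list $X\setminus H_1$ starting with $b$, and let $\pi_2$ list $X\setminus H_2$ starting with $a$. Take the pairs $(B,x)$ and $(H_1\cap H_2,a)$. Equation \eqref{eq:splice} holds because $\D_B=\D_{H_1}\cup\D_{H_2}$.

This splice has $\rho(x,E)=\rho(x,H_1)=\rho(x,H_2)=1/2$. By (P1), half of the population chooses $x$ at both $H_1$ and $H_2$. These consumers rank $x$, and hence $x^*$, above $a^*$ and $b^*$. This contradicts $\rho(a,T)+\rho(b,T)=1$.
\end{proof}

By Claim~\ref{cl:chordal}, we can fix a clique tree, and its nodes are frames.

\begin{claim}\label{cl:label}
Every label is a frame.
\end{claim}

\begin{proof}
Let $S$ be the label of an edge $H_1H_2$. By (G4), every frame inside $H_1\cup H_2$ lies in $H_1$ or in $H_2$. By Claims~\ref{cl:meet} and~\ref{cl:C1}, $S$ contains a largest frame $E$. Suppose there is $z\in S\setminus E$, and choose $a\in H_1\setminus H_2$ and $b\in H_2\setminus H_1$.

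On $\D_{H_1\cup H_2}$, take the empty list, a list of $X\setminus E$ starting with $z$, and the pairs $(H_1,b)$ and $(H_2,a)$. This is a splice with $\rho(b,H_1)=\rho(a,H_2)=\rho(z,H_1)=1/2$. On the first of these three events the default is $b$ and beats $z^*$. On the second the default is $a$ and beats $z^*$. On the third $z^*$ beats the default. So we have three disjoint events of probability $1/2$, a contradiction.
\end{proof}

\begin{claim}
Condition (C2) holds.
\end{claim}

\begin{proof}
Let $F,G,a,b,S$ be as in (C2), and put $R=(F\cup G)\cap S$. By (G4) and Claim~\ref{cl:label}, $S$ is a frame. Let $P\ni a$ and $Q\ni b$ be components of $\Gamma-S$. Every frame lies in $P\cup S$ or in $X\setminus P$. By Claims~\ref{cl:meet} and~\ref{cl:C1}, $R$ contains a largest frame $E$. If $R=S$ or $|S\setminus E|\leq1$, the conclusion of (C2) holds. Otherwise there are distinct $z\in S\setminus R$ and $w\in S\setminus E$, and we derive a contradiction.

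\emph{A sequence of frames from $F$ to $S$.} Let $K_0,\dots,K_j$ be a shortest path in the tree from a node containing $F$ to a node containing $S$. Put $S_0=F$, $S_{j+1}=S$, and $S_i=K_{i-1}\cap K_i$ for $1\leq i\leq j$. This gives a sequence of frames
\begin{equation}\label{eq:zigzag}
F=S_0\subseteq K_0\supseteq S_1\subseteq K_1\supseteq\dots\subseteq K_j\supseteq S_{j+1}=S.
\end{equation}
For $1\leq i\leq j$ we have $S_i\not\subseteq S$. Otherwise take $t\in S\setminus K_{i-1}$. By (G4), $S_i$ would separate $a$ from $t$, whereas (G1) gives a path from $a$ to $t$ inside $P\cup\{t\}$. It follows by induction along \eqref{eq:zigzag} that every frame in it except $S$ meets $P$ and lies in $P\cup S$. Moreover, since $S\subseteq K_j$, (G3) gives
\begin{equation}\label{eq:trace}
K_i\cap S=S_{i+1}\cap S\qquad(0\leq i\leq j).
\end{equation}

Order $P$ as follows: first $a$, then the rest of $P\cap K_0$, then the rest of $P\cap K_1$, and so on, with any other elements last. The first element of $P$ in $K_i$ lies in $S_i$. This is clear for $i=0$. For $i\geq1$, it holds because $K_i\cap(K_0\cup\dots\cup K_{i-1})=S_i$ meets $P$. Construct a sequence from $G$ to $S$, and an order of $Q$, in the same way.

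\emph{The splice.} Let $\pi_1$ list $P$ and $Q$ in these orders, then the rest of $X\setminus S$, and then $S\setminus E$ starting with $w$. Let $\pi_2$ list $S\setminus R$ starting with $z$. Take
\[
(B_1,x_1)=(P\cup R,\,b),\qquad (B_2,x_2)=(\bar\pi_2\setminus P,\,a).
\]
A frame lies in $\bar\pi_2$ if and only if it lies in $B_1$ or in $B_2$. It lies in both if and only if it lies in $R$, that is, in $E=\bar\pi_1$. So \eqref{eq:splice} holds.

At each frame $M$ in \eqref{eq:zigzag}, the splice gives probability $1/2$ to each of two distinct alternatives. One is $f(M)$, the first entry of $\pi_1$ in $M$. The other is $g(M)=c_{\pi_2,b}(M)$. By the order of $P$, we have $f(S_i)=f(K_i)$, and this alternative is framed in both. By \eqref{eq:trace}, $g(K_i)=g(S_{i+1})$, and this alternative has the same status in both. By (P1), the event $c_\succ(M)=g(M)$ is therefore almost surely the same for all $M$ in \eqref{eq:zigzag}.

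Since $g(F)=b$ and $g(S)=z$, the events $c_\succ(F)=b$ and $c_\succ(S)=z$ coincide almost surely. The sequence from $G$ shows the same for $c_\succ(G)=a$ and $c_\succ(S)=z$. As $b\notin F$ and $a\notin G$, the default is both $a$ and $b$ with probability $1/2$, a contradiction.
\end{proof}

Hence a safe domain is coherent, which proves (ii).\qed

\subsection*{Proof of Proposition~\ref{prop:interim}}

By \eqref{eq:win}, an interim polynomial takes the value $0$ or $1$ at every single ranking. So it is non-negative at every FRUM rule.

Let $\D$ be coherent and gradual. Fix a cluster $\K$ at $E$, and put $Z=\{z\notin E:E\cup\{z\}\in\D(E,\K)\}$. Suppose two distinct $a,b\in Z$ are non-adjacent. By (G4), a minimal $a$--$b$ separator is a label of $\K$, so it has two elements outside $E\cup\{a,b\}$. This contradicts (C2). Hence $E\cup Z$ is a clique, and by (C1) all sets between $E$ and $E\cup Z$ are frames.

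By gradualness, the sum in Lemma~\ref{lem:count} is $1$ exactly when $E\subseteq B$ and $B\cap Z=\emptyset$. So for every $B$ it equals $\sum_{G:\,E\subseteq G\subseteq(E\cup Z)\cap B}(-1)^{|G\setminus E|}$. A function on $2^X$ is determined by its sums over the subsets of each $B$, so the two sums have the same coefficients. Thus $\beta_\rho(x,E,\K)$ is the interim polynomial with $F=E$ and $F'=E\cup(Z\setminus\{x\})$. Theorem~\ref{thm:main}(i) gives sufficiency.

Conversely, suppose the interim polynomials characterize FRUM. By Theorem~\ref{thm:main}(ii), $\D$ is coherent. Suppose gradualness fails at $F\subsetneq G$. If $(F,G)=(\emptyset,X)$, replace $G$ by any third frame; gradualness still fails. We can then choose $x\notin G\setminus F$ and $w\neq x$. Let $\pi$ list $X\setminus G$. Define $c(M)=w$ for frames $M\subseteq F$, and $c(M)=c_{\pi,x}(M)$ for all other frames. Since $c(G)=x$ and $c(F)=w$, this deterministic rule violates (P1).

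Now suppose all sets between $M$ and $M'$ are frames. If $M\not\subseteq F$, then $c=c_{\pi,x}$ on these sets. If $M\subseteq F$, then $M'$ contains no $z\in G\setminus F$, since otherwise $F\cup(M\cup\{z\})=F\cup\{z\}$ would be a frame by (C1). In this case $c=c_{\pi,w}$ on these sets. So all interim polynomials of $c$ are non-negative, a contradiction.\qed

\subsection*{Proof of Theorem~\ref{thm:bounded}}

We begin with an observation on \emph{pooling}. If $t$ is never framed, transferring all choice probability of $t$ to another alternative $x$ takes FRUM rules to FRUM rules. Indeed, it turns $c_{\pi,t}$ into $c_{\pi,x}$ and leaves $c_{\pi,d}$ unchanged for $d\neq t$.

By the proof of Theorem~\ref{thm:main}(ii), some splice on $\D$ is not a FRUM rule. Let it have lists $\pi_1,\dots,\pi_r$ and pairs $(B_1,x_1),\dots,(B_s,x_s)$; necessarily $s\geq1$. Let $\tau_i$ list $X\setminus B_i$. Add new alternatives $o$ and $o_{i\ell}$, for $1\leq i\leq s$ and $0\leq\ell\leq k$. We identify choice functions with deterministic choice rules. Let $\R$ be the closed convex cone of non-negative multiples of FRUM rules on the enlarged set.

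Let $\rho^\ell$ be the splice obtained by replacing each $x_i$ with $o_{i\ell}$. Pooling each $o_{i\ell}$ into $x_i$ recovers the original splice, so $\rho^\ell\notin\R$. Put $\theta=\frac1r\sum_{i=1}^s c_{\tau_i,o}$. By \eqref{eq:splice},
\[
\theta+\rho^0=\frac1r\sum_{i=1}^s c_{\tau_i,o_{i0}}+\frac1r\sum_{i=1}^r c_{\pi_i,o}\in\R.
\]
Since $\R$ is a closed cone that omits $\rho^0$, there is a largest $\lambda$ with $\theta+\lambda\rho^0\in\R$, and $\lambda\geq1$. By symmetry, $\theta+\lambda\rho^\ell\in\R$ for every $\ell$. Define
\[
\tilde\rho=\theta+\frac{\lambda}{k}\sum_{\ell=0}^k\rho^\ell.
\]
Its total mass is the same at every frame, so it is a positive multiple of a choice rule $\rho$. Pooling each $o_{i\ell}$ into $o_{i0}$ turns $\tilde\rho$ into $\theta+\frac{k+1}{k}\lambda\rho^0\notin\R$. Hence $\rho$ has no FRUM representation.

Let $Y$ be a set of $k$ new alternatives. For some index $h\in\{0,\dots,k\}$, none of $o_{1h},\dots,o_{sh}$ lies in $Y$. The FRUM rule $\eta=\frac1r\sum_{i=1}^r c_{\pi_i,o_{1h}}$ agrees with $\rho^h$ outside these alternatives. So
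\[
\frac1k\sum_{\ell\neq h}(\theta+\lambda\rho^\ell)+\frac{\lambda}{k}\,\eta
\]
belongs to $\R$, has the same total mass as $\tilde\rho$, and agrees with $\tilde\rho$ on $(X\cup Y)\times\D$. Normalizing it gives the required FRUM rule.\qed

\subsection*{Proof of Proposition~\ref{prop:size}}

\citet{KW} prove that every linear system whose solution set maps linearly onto the correlation polytope $\operatorname{conv}\{\xi\xi^\top:\xi\in\{0,1\}^p\}$ has at least $(3/2)^p$ inequalities.

Fix $x\in X$ and add the equation $\rho(x,\emptyset)=1$ to the given system. The FRUM rules that remain are the mixtures of the functions $c_{\pi,x}$. Map $\rho$ to the matrix $(\rho(x,\{a,b\}))_{a,b\in X\setminus\{x\}}$. The image of $c_{\pi,x}$ is $\xi\xi^\top$, where $\xi$ is the indicator of $\bar\pi\setminus\{x\}$, and every $\xi\in\{0,1\}^{n-1}$ arises in this way. So the image is the correlation polytope with $p=n-1$, and the bound follows.\qed

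\end{document}
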